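\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Conformal Ricci flow without gauge fixing]
{Conformal Ricci flow on asymptotically hyperbolic manifolds without gauge fixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short proof of the theorem of Lu, Qing, and Zheng that conformal
Ricci flow exists for a short time on asymptotically hyperbolic manifolds. We treat the Ricci
tensor as an unknown independent of the metric. DeTurck's trick is then unnecessary, and
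classical Schauder theory for scalar equations suffices.
\end{abstract}

\maketitle

\section{Introduction}

Asymptotically hyperbolic (AH) manifolds link Riemannian geometry in the interior to conformal
geometry at infinity. A basic problem, motivated in part by the AdS/CFT correspondence, is to
find canonical AH metrics with a given conformal infinity. Geometric flows are one way to look
for them.

Fischer \cite{Fi04} defined conformal Ricci flow (CRF) by adding to Ricci flow a conformal term
that holds the scalar curvature fixed. On a manifold $X^{m+1}$, with scalar curvature normalized
to be $-m(m+1)$, the equations for the metric $g(t)$ and the pressure $p(t)$ are
\begin{equation}\label{crf}
\left\{\aligned
& \partial_t g = -2(\Rc_g+mg)-2pg,\\
& (m+1-\Delta_g)p=\tfrac1m|\Rc_g+mg|_g^2,\\
& g(0)=g_0.
\endaligned\right.
\end{equation}
Short time existence of CRF was studied on closed manifolds in \cite{Fi04,LQZ14}, on
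asymptotically flat manifolds in \cite{LQZ14}, and on AH manifolds in \cite{LQZ18}.
\medskip

We fix some terminology before stating the result. Let $X$ be the interior of a smooth compact
manifold $\bar X$ with boundary. Let $x$ be a defining function: it is smooth on $\bar X$,
positive on $X$, and vanishes exactly to first order on $\partial X$. A $C^2$ metric $g$ on $X$
is called $C^{l+\alpha}$ AH if $x^2g$ extends to a $C^{l+\alpha}$ metric on $\bar X$ and the
sectional curvatures of $g$ tend to $-1$ at $\partial X$. Throughout, $\alpha\in(0,1)$ and
$X_T=X\times[0,T]$. The weighted H\"older spaces are recalled in \S\ref{sub notation}.

\begin{theorem}\label{main}
Let $g_0$ be a $C^{2+\alpha}$ AH metric on $X^{m+1}$, $m\ge2$, such that
\[
R_{g_0}=-m(m+1)\quad\text{and}\quad \Rc_{g_0}+mg_0\in x^2C_e^{2+\alpha}(X).
\]
Then there are $T>0$ and a solution $(g,p)$ of \eqref{crf} on $X_T$ with
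\[
g-g_0\in x^2C_e^{2+\alpha,\frac{2+\alpha}2}(X_T).
\]
Each $g(t)$ is $C^{1+\alpha}$ AH and has scalar curvature $-m(m+1)$.
\end{theorem}

This contains the theorem of Lu, Qing, and Zheng \cite[Theorem 1.1]{LQZ18}, which has the same
conclusion and assumes in addition that $m\ge3$, that $g_0$ is $C^{4+\alpha}$ AH, and that $x$
is a geodesic defining function. The curvature derivative estimates in \cite{LQZ18} are a
separate result, which we do not discuss.

The proof in \cite{LQZ18} follows Bahuaud's treatment of Ricci flow \cite{Ba11} and uses the
linear theory of \cite{Le95,Le06,Ba11}. It passes to DeTurck's gauge, expands the Ricci and
pressure terms about $g_0$, and estimates the resulting pieces separately, some of them in
$C^{4+\alpha}$. It then returns to CRF by a family of diffeomorphisms, a step that costs
derivatives.

Here we replace $\Rc_g+mg$ in \eqref{crf} by an independent tensor $S$, which evolves by a heat
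equation. The equation for $g$ becomes an ordinary differential equation. The coefficients of
the heat equation contain only two derivatives of $g$, so $g$, $S$, and $p$ can all be taken in
$C^{2+\alpha}$, and Picard iteration converges in the space required by the theorem. The heat
equation is chosen so that $D=S-(\Rc_g+mg)$ satisfies
\[
\partial_tD=-2\beta^*\beta D,
\]
where $\beta$ is the Bianchi operator. One integration by parts then gives $D=0$. The proof
needs no gauge, no expansion of the nonlinear terms, and no higher order estimates. We derive
the linear facts that we use from textbook Schauder theory.

Several ideas are borrowed. Hamilton \cite{Ha82} used a term of the form $\beta^*\beta$ to make
the linearized Ricci flow parabolic, as part of a Nash--Moser argument. Curvature is an
independent unknown in Gawlik's finite element method for Ricci flow on surfaces (see
\cite{GGL}), and so is scalar curvature in the work of Catino and Mantegazza \cite{CM} on
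Schouten flow in DeTurck's gauge. Energy estimates replace gauge fixing in the uniqueness proofs
of Kotschwar \cite{Ko14} for Ricci flow and of Bell \cite{Bell} for CRF. The observation that
the pressure loses no derivatives is Fischer's \cite{Fi04}.
\medskip

The article is arranged as follows. In \S\ref{sec prelim} we solve the linear elliptic and
parabolic equations. In \S\ref{sec existence} we prove Theorem \ref{main}.

\section{Preliminaries on AH manifolds}\label{sec prelim}

From now on $g_0$ is as in Theorem \ref{main} and $T\le1$. Constants $C$ do not depend on $T$.

\subsection{Notation and weighted H\"older spaces}\label{sub notation}
We use the usual rescaled charts $\Phi_i:B_2\to X$, where $B_r\subset\mathbb R^{m+1}$ is the
ball of radius $r$ (cf. \cite[Chapters 2 and 3]{Le06}). Put $x_i=x(\Phi_i(0))$. Finitely many
of the charts cover a compact part of $X$. The others have the form
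$\Phi_i(\xi)=(x_i,y_i)+\frac14x_i\xi$ in one of finitely many coordinate systems $(x,y)$ along
$\partial X$. The sets $\Phi_i(B_{1/2})$ cover $X$, and each $\Phi_i(B_2)$ meets a bounded number
of the others. Uniformly in $i$, the transition maps have bounded derivatives, $x$ is comparable
to $x_i$ on $\Phi_i(B_2)$, and $\Phi_i^*g_0$ is positive definite and bounded in $C^{2+\alpha}$.

For $k=0,2$, the spaces
\[
\cC^k=x^2C_e^{k+\alpha}(X),\qquad \cP^k=x^2C_e^{k+\alpha,\frac{k+\alpha}2}(X_T)
\]
consist of the functions, or symmetric $2$-tensors, $v$ for which the respective norms
\[
\sup_i x_i^{-2}\|\Phi_i^*v\|_{C^{k+\alpha}(B_2)},\qquad
\sup_i x_i^{-2}\|\Phi_i^*v\|_{C^{k+\alpha,\frac{k+\alpha}2}(B_2\times[0,T])}
\]
are finite. The parabolic norm for $k=2$ is the sum of the $C^{\alpha,\frac\alpha2}$ norms of
$v$, $\partial v$, $\partial^2v$, and $\partial_tv$, where $\partial$ denotes spatial
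derivatives. Replacing $B_2$ by $B_1$ gives equivalent norms, as does changing the defining
function. We also set
\[
\cP^2_0=\{v\in\cP^2: v(0)=0\},\qquad \cH^k=C^{\alpha/2}([0,T];\cC^k).
\]
Note that $\cH^0\subset\cP^0$, and that a bounded operator $\cC^0\to\cC^2$, applied at each
time, is bounded from $\cH^0$ to $\cH^2$.

For a metric $g$ and a $1$-form $V$, write $(\cL_Vg)_{ij}=\nabla_iV_j+\nabla_jV_i$. The Bianchi
operator on symmetric $2$-tensors and its formal adjoint are
\[
\beta S=\dv S-\tfrac12\,d\tr S,\qquad \beta^*V=\tfrac12\big((\dv V)g-\cL_Vg\big).
\]
The Lichnerowicz Laplacian $\Delta_L$ is $\Delta=g^{jk}\nabla_j\nabla_k$ plus curvature terms of
order zero. It commutes with the trace and satisfies $\Delta_L(\phi g)=(\Delta\phi)g$. We define
\begin{equation}\label{operators}
\aligned
E(g)&=\Rc_g+mg,\\
A_gS&=(\Delta_L-2m)S-(\dv\beta S)g,\\
N_gp&=(m-1)\nabla^2p+(\Delta p-2mp)g.
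\endaligned
\end{equation}
For a function $\phi$ we have
\begin{equation}\label{pure trace}
\beta(\phi g)=-\tfrac{m-1}2\,d\phi,\qquad
A_g(\phi g)=\big(\tfrac{m+1}2\Delta\phi-2m\phi\big)g.
\end{equation}

\subsection{The elliptic estimate}
The next lemma is well known (see \cite{GL91,Le95}). We include the barrier argument.

\begin{lemma}\label{elliptic}
On functions, $m+1-\Delta_{g_0}:\cC^2\to\cC^0$ has a bounded inverse $K$.
\end{lemma}

\begin{proof}
Elements of $\cC^2$ tend to zero at $\partial X$, so the maximum principle gives injectivity.
Let $\bar g=x^2g_0$. The sectional curvatures of $g_0$ are $-|dx|^2_{\bar g}+O(x)$, so
$|dx|_{\bar g}=1$ on $\partial X$. Since
$\Delta_{g_0}\phi=x^2\Delta_{\bar g}\phi-(m-1)x\langle dx,d\phi\rangle_{\bar g}$, we obtain
\[
(m+1-\Delta_{g_0})x^2=\big(3(m-1)+O(x)\big)x^2\ge x^2
\]
on some collar $\{x\le\varepsilon\}$.

Let $\|f\|_{\cC^0}\le1$, so that $|f|\le Cx^2$. For large $j$, solve the Dirichlet problem
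$(m+1-\Delta_{g_0})p_j=f$ on $\{x\ge1/j\}$ with zero boundary values. The maximum principle gives
$|p_j|\le C$. Comparison with a multiple of $x^2$ on $\{1/j\le x\le\varepsilon\}$ then gives
$|p_j|\le Cx^2$, with $C$ independent of $j$. By the interior Schauder estimate
\cite[Corollary 6.3]{GT}, the $C^{2+\alpha}(B_1)$ norm of $\Phi_i^*p_j$ is at most $Cx_i^2$ once
$\Phi_i(B_2)\subset\{x>1/j\}$. So a subsequence converges locally in $C^2$ to a solution $p$
with $\|p\|_{\cC^2}\le C$.
\end{proof}

\subsection{The parabolic estimate}
We use the classical theorem on the Cauchy problem \cite[Chapter IV, Theorem 5.1]{LSU}. If
$a^{jk}\in C^\alpha(\mathbb R^{m+1})$ is uniformly positive definite and
$f\in C^{\alpha,\frac\alpha2}(\mathbb R^{m+1}\times[0,T])$, then
\begin{equation}\label{cauchy}
\partial_tv-a^{jk}\partial_j\partial_kv=f,\qquad v(0)=0
\end{equation}
has a unique solution in $C^{2+\alpha,\frac{2+\alpha}2}$, of norm at most
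$C\|f\|_{C^{\alpha,\alpha/2}}$. The constant depends only on $m$, $\alpha$, and the ellipticity
and H\"older bounds of $a^{jk}$. It is independent of $T\le1$ because $f$ can be extended to
$[0,1]$ by setting $f(t)=f(T)$ for $t>T$.

\begin{lemma}\label{parabolic}
There is $T_0>0$ such that, for $T\le T_0$, the operator $\partial_t-A_{g_0}$ has a linear right
inverse $G:\cP^0\to\cP_0^2$ with $\|G\|\le C$.
\end{lemma}

\begin{proof}
All operators here are those of $g_0$. First let $Q$ be either $\Delta_L-2m$ on symmetric
$2$-tensors or $\frac{m+1}2\Delta-2m$ on functions. We find a right inverse of $\partial_t-Q$ by
the standard patching argument. In each chart $Q$ is a scalar operator
$a^{jk}\partial_j\partial_k$ plus lower order terms, and all coefficients are uniformly bounded
in $C^\alpha$. Extend $a^{jk}$ from $B_{3/2}$ to $\mathbb R^{m+1}$ with uniform bounds. Take a
partition of unity $\chi_i$ supported in $\Phi_i(B_1)$, and cutoff functions $\psi_i$ supported
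in $\Phi_i(B_{3/2})$ and equal to $1$ on $\Phi_i(B_1)$, all with uniformly bounded derivatives.

Given $f\in\cP^0$, let $v_i$ solve \eqref{cauchy} in the $i$-th chart, component by component,
with right side $\chi_if$. Put $Hf=\sum_i\psi_iv_i$. Then $H:\cP^0\to\cP^2_0$ has norm at most
$C$, and
\[
(\partial_t-Q)Hf=f-Yf,
\]
where $Yf$ involves only $v_i$ and $\partial v_i$. Suppose $\|f\|_{\cP^0}\le1$. The difference
$v_i(t)-v_i(s)$ is bounded by $Cx_i^2|t-s|$ in $C^\alpha$ and by $Cx_i^2$ in $C^{2+\alpha}$. By
interpolation it is bounded by $Cx_i^2|t-s|^{1/2}$ in $C^{1+\alpha}$. As $v_i(0)=0$, the operator
$Y$ has norm at most $CT^{(1-\alpha)/2}$ on $\cP^0$. For small $T$, therefore, $H(I-Y)^{-1}$ is a
uniformly bounded right inverse of $\partial_t-Q$.

Now, given a symmetric $2$-tensor $f\in\cP^0$, use these two right inverses to solve in turn
\[
(\partial_t-\Delta_L+2m)v=f,\qquad
\big(\partial_t-\tfrac{m+1}2\Delta+2m\big)\phi=-\dv\beta v.
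\]
By \eqref{operators} and \eqref{pure trace}, $Gf=v+\phi g_0$ satisfies
$(\partial_t-A_{g_0})Gf=f$.
\end{proof}

\subsection{Metrics close to the initial metric}
We call a map \emph{controlled} if it is bounded and Lipschitz, with constants independent of
$T\le T_0$. Sums and bounded bilinear products of controlled maps are controlled.

\begin{lemma}\label{perturb}
There is $\delta>0$, independent of $T\le T_0$, such that on the ball $\|u\|_{\cH^2}\le\delta$
the tensor $g=g_0+u$ satisfies $\frac12g_0\le g\le2g_0$ and the following hold.

\noindent $($i$)$ $\Delta_g$, $A_g$, and $N_g$ are controlled functions of $u$, both as
operators $\cH^2\to\cH^0$ and as operators $\cP^2\to\cP^0$.

\noindent $($ii$)$ The operators $m+1-\Delta_g$ and $\partial_t-A_g$ have linear right inverses
$K_u:\cH^0\to\cH^2$ and $G_u:\cP^0\to\cP^2_0$, which are controlled functions of $u$.
\end{lemma}

\begin{proof}
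In a chart, the operators in (i) have order two, and their coefficients are polynomials in $g$,
$g^{-1}$, $\partial g$, and $\partial^2g$. For small $\delta$ these are controlled functions of
$u$, uniformly in the chart, with values in the Banach algebra
$C^{\alpha/2}([0,T];C^\alpha(B_2))$. This algebra also acts on $C^{\alpha,\frac\alpha2}$ by
multiplication, so (i) follows. For (ii), take
\[
K_u=K\big(I-(\Delta_g-\Delta_{g_0})K\big)^{-1},\qquad
G_u=G\big(I-(A_g-A_{g_0})G\big)^{-1}.
\]
By (i), the operators subtracted from $I$ have norm at most $C\delta$, which we make at most
$\frac12$. The map $Y\mapsto(I-Y)^{-1}$ is bounded and Lipschitz on $\{\|Y\|\le\frac12\}$, and
(ii) follows.
\end{proof}

\section{Short time existence of CRF}\label{sec existence}

We prove Theorem \ref{main} in three steps. We solve an enlarged system, show that its solution
is a CRF of constant scalar curvature, and then read off the behavior at infinity.

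\subsection{Contraction mapping for the enlarged system}
With $E_0=E(g_0)\in\cC^2$, consider
\begin{equation}\label{system}
\left\{\aligned
&\partial_tg=-2(S+pg), && g(0)=g_0,\\
&\partial_tS=A_gS+N_gp, && S(0)=E_0,\\
&(m+1-\Delta_g)p=\tfrac1m|S|_g^2.
\endaligned\right.
\end{equation}

\begin{lemma}\label{picard}
For small $T$, the system \eqref{system} has a solution with $g-g_0\in\cH^2$, $p\in\cH^2$,
$S\in\cP^2$, and $\frac12g_0\le g\le2g_0$.
\end{lemma}

\begin{proof}
Let $Z$ be the closed ball of radius $\delta$ in $\cH^2\times\cH^0$ about the constant curve
$z_0=(0,E_0)$. For $z=(u,\sigma)\in Z$, define in turn
\[
g=g_0+u,\qquad p=\tfrac1mK_u|\sigma|_g^2,\qquad S=E_0+G_u(A_gE_0+N_gp).
\]
By Lemma \ref{perturb} and the inclusion $\cH^0\subset\cP^0$, both $p\in\cH^2$ and $S\in\cP^2$
are controlled functions of $z$. Hence
\[
F(z)=\big(-2(S+pg),\ \partial_tS\big)
\]
is controlled for the norm $\sup_t\|\cdot\|_{\cC^2\times\cC^0}$. Integrating at each point of
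$X$, set
\[
\Psi(z)=z_0+\int_0^tF(z)\,ds=\Big(-2\int_0^t(S+pg)\,ds,\ S\Big).
\]
A curve in a Banach space that starts at $0$ and has Lipschitz constant $\Lambda$ has
$C^{\alpha/2}([0,T])$ norm at most $2T^{1-\frac\alpha2}\Lambda$. Therefore, in
$\cH^2\times\cH^0$,
\[
\|\Psi(z)-z_0\|\le CT^{1-\frac\alpha2},\qquad
\|\Psi(z)-\Psi(\tilde z)\|\le CT^{1-\frac\alpha2}\|z-\tilde z\|.
\]
So $\Psi$ is a contraction of $Z$ when $T$ is small. At its fixed point $\sigma=S$, and
\eqref{system} holds.
\end{proof}

\subsection{Propagation of the constraints}

\begin{lemma}\label{constraints}
The solution in Lemma \ref{picard} satisfies $S=E(g)$ and $\tr_gS=0$.
\end{lemma}

\begin{proof}
Norms, operators, and integrals over $X$ refer to $g(t)$. In the charts, $g$, $\partial_tg$, $S$,
$p$, and their spatial derivatives up to order two are continuous in space and time and
uniformly bounded.

If $\partial_tg=-2h$, the first variation of the Ricci tensor \cite[Theorem 1.174]{Be87} is
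\[
\partial_t\Rc_g=\Delta_Lh-\cL_{\beta h}\,g.
\]
This is a pointwise identity in the $2$-jets of $g$ and $h$, so it holds at our regularity.
Taking $h=S+pg$ and using \eqref{pure trace}, we find
\[
\partial_tE(g)=(\Delta_L-2m)S-\cL_{\beta S}\,g+N_gp.
\]
Put $D=S-E(g)$ and $\omega=\beta S$. Subtracting the last equation from the equation for $S$
gives
\begin{equation}\label{D evolution}
\partial_tD=\cL_\omega g-(\dv\omega)g=-2\beta^*\omega,\qquad D(0)=0.
\end{equation}

Let $V$ be a compactly supported $C^1$ one-form. The contracted Bianchi identity $\beta E(g)=0$
gives $\int\langle E(g),\beta^*V\rangle=0$ for smooth metrics, and hence for $C^2$ metrics by
approximation. Thus
\begin{equation}\label{bianchi}
\int\langle D,\beta^*V\rangle=\int\langle S,\beta^*V\rangle=\int\langle\omega,V\rangle.
\end{equation}

The weight $\rho=x^{m+1}$ is integrable and satisfies $|\nabla\rho|\le C\rho$. Let $\zeta$ be a
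smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The cutoffs
$\zeta(x/\varepsilon)$ have uniformly bounded gradients, supported in $\{x\le2\varepsilon\}$. So,
by dominated convergence, \eqref{bianchi} holds whenever $|V|+|\nabla V|\le C\rho$. We apply it
to $V=\rho\omega$, noting that $|\beta^*(\rho\omega)-\rho\beta^*\omega|\le C\rho|\omega|$. Since
$\partial_tg$ is bounded, \eqref{D evolution} yields
\begin{align*}
\frac d{dt}\int\rho|D|^2
&\le-4\int\rho\langle D,\beta^*\omega\rangle+C\int\rho|D|^2\\
&\le\int\rho\big(-4|\omega|^2+C|\omega||D|+C|D|^2\big)\le C\int\rho|D|^2.
\end{align*}
Gronwall's inequality gives $D=0$, and then \eqref{bianchi} gives $\omega=0$.

Finally let $\tau=\tr_gS$, so that $\tau(0)=R_{g_0}+m(m+1)=0$. The pressure equation gives
\[
\tr N_gp=2m\big(\Delta p-(m+1)p\big)=-2|S|^2.
\]
Since $\omega=0$, it follows that
\[
\partial_t\tau=2\langle S+pg,S\rangle+(\Delta-2m)\tau-2|S|^2=\Delta\tau+2(p-m)\tau.
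\]
Integrating by parts with the same cutoffs, we obtain
\[
\frac d{dt}\int\rho\tau^2\le\int\rho\big(-2|\nabla\tau|^2+C|\nabla\tau||\tau|+C\tau^2\big)
\le C\int\rho\tau^2.
\]
Hence $\tau=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $(g,S,p)$ be given by Lemma \ref{picard}, and put $u=g-g_0$. By Lemma \ref{constraints}, the
first and third equations of \eqref{system} are \eqref{crf}, and $R_g+m(m+1)=\tr_gS=0$. Since
$u\in\cH^2$ and $\partial_tu=-2(S+pg)\in\cP^0$, we have
\[
u\in\cP^2=x^2C_e^{2+\alpha,\frac{2+\alpha}2}(X_T).
\]

In the boundary coordinates $(x,y)$, the bound on $u(t)$ in $\cC^2$ gives
\[
|\partial^l(x^2u_{jk})|\le Cx^{2-l},\qquad l=0,1,2.
\]
So $x^2u(t)$ extends to a $C^{1,1}$ tensor on $\bar X$ that vanishes on $\partial X$, and
$x^2g(t)$ extends to a $C^{1+\alpha}$ metric. The same bound gives
$|u|_{g_0}+|\Rm_{g(t)}-\Rm_{g_0}|_{g_0}\le Cx^2$, so the sectional curvatures of $g(t)$ tend to
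$-1$ at $\partial X$. Thus $g(t)$ is $C^{1+\alpha}$ AH. \hfill$\square$

\begin{thebibliography}{LQZ18}

\bibitem[Ba11]{Ba11} E. Bahuaud, \emph{Ricci flow of conformally compact metrics}, Ann. Inst.
H. Poincar\'e Anal. Non Lin\'eaire \textbf{28} (2011), 813--835.

\bibitem[Bell]{Bell} T. Bell, \emph{Uniqueness of conformal Ricci flow using energy methods},
arXiv:1301.5052.

\bibitem[Be87]{Be87} A. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[CM]{CM} G. Catino and C. Mantegazza, \emph{Short-time existence for the Schouten flow},
arXiv:2609.06503.

\bibitem[Fi04]{Fi04} A. Fischer, \emph{An introduction to conformal Ricci flow}, Classical
Quantum Gravity \textbf{21} (2004), S171--S218.

\bibitem[GGL]{GGL} G. Gao, E. Gawlik, and B. Li, \emph{Convergence of finite element methods for
Ricci flow}, arXiv:2607.17051.

\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of
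second order}, second edition, Springer, 1983.

\bibitem[GL91]{GL91} C. R. Graham and J. M. Lee, \emph{Einstein metrics with prescribed
conformal infinity on the ball}, Adv. Math. \textbf{87} (1991), 186--225.

\bibitem[Ha82]{Ha82} R. Hamilton, \emph{Three-manifolds with positive Ricci curvature},
J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem[Ko14]{Ko14} B. Kotschwar, \emph{An energy approach to the problem of uniqueness for the
Ricci flow}, Comm. Anal. Geom. \textbf{22} (2014), 149--176.

\bibitem[LSU]{LSU} O. Ladyzhenskaya, V. Solonnikov, and N. Ural'tseva, \emph{Linear and
quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem[Le95]{Le95} J. M. Lee, \emph{The spectrum of an asymptotically hyperbolic Einstein
manifold}, Comm. Anal. Geom. \textbf{3} (1995), 253--271.

\bibitem[Le06]{Le06} J. M. Lee, \emph{Fredholm operators and Einstein metrics on conformally
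compact manifolds}, Mem. Amer. Math. Soc. \textbf{183} (2006), no. 864.

\bibitem[LQZ14]{LQZ14} P. Lu, J. Qing, and Y. Zheng, \emph{A note on conformal Ricci flow},
Pacific J. Math. \textbf{268} (2014), 413--434.

\bibitem[LQZ18]{LQZ18} P. Lu, J. Qing, and Y. Zheng, \emph{Conformal Ricci flow on
asymptotically hyperbolic manifolds}, arXiv:1801.03869.

\end{thebibliography}

\end{document}
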